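\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Norm}{\operatorname{Norm}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[Preperiodic points of bounded degree]{Preperiodic points of bounded degree for weighted homogeneous families of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Assuming the weak Bombieri--Lang Conjecture, we prove cases of the Morton--Silverman Conjecture in its strong form, in which the number field varies and only its degree is fixed. For instance, let $d\geq 3$, and let $t$ be an algebraic number of degree at most $D$ whose minimal polynomial is not a polynomial in $T^{d-1}$. Then the number of preperiodic points of $z^d+t$ of degree at most $D$ is bounded in terms of $d$ and $D$ alone. The same holds for the family $F(z^e,t)$, for any squarefree binary form $F$ prime to $XY$ and any $e\geq 2$ with $d=e\deg(F)\geq 3$. For general monic polynomials we obtain a bound on periodic points in which the only places counted are those at which the roots, after rescaling, collide.
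\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a polynomial of degree $d\geq 2$ over a number field $L$. Morton and Silverman~\cite{ms} predict that the number of preperiodic points of $f$ in $L$ is bounded in terms of $d$ and $[L:\QQ]$. The general bounds available, such as that of Benedetto~\cite{benedetto}, also involve the number of places of bad reduction.

There are now several settings in which those places can be ignored. Ingram~\cite{ingram} proved uniform boundedness for weighted homogeneous families, after a sufficiently general extension of the base. Looper obtained it for $z^d+t$ with $d\geq 5$ from the $abc$ Conjecture~\cite{looper1}, and for all polynomials from a higher-dimensional version of that conjecture~\cite{looper2}. Recently Zhang~\cite{zhang} proved it unconditionally for $z^d+t$ when $d\geq 4$, and when $d=3$ and $\sqrt{-3}\not\in L$. In each of these results the field $L$ is fixed in advance, and the bound depends on it. Our subject here is the other half of the conjecture, namely uniformity as $L$ runs over all fields of a given degree.

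We will assume the weak form of the \emph{Bombieri--Lang Conjecture}: over a number field, the rational points on a positive-dimensional variety of general type are not Zariski dense. Unlike the conjectures used in~\cite{looper1,looper2}, this is a purely qualitative statement, which makes no reference to heights.

Following~\cite{ingram}, call a family of polynomials \emph{weighted homogeneous} if it has the form
\begin{equation}\label{eq:family}
f_t(z)=a\prod_{i}(z^e-\beta_it)^{\alpha_i},
\end{equation}
where $e\geq 2$, $a\neq 0$, and the $\beta_i$ are distinct and non-zero. If $d$ is the degree in $z$, we define the \emph{index} of the family to be
\[m=\gcd_i\left(\frac{d-1}{\gcd(d-1,\alpha_i)}\right).\]
Thus $m=d-1$ when there are no repeated factors, and $m\geq 2$ for any multiplicities when $d-1$ is a prime power. The families $z^3+t$ and $z^6-3tz^3+t^2$ have index $2$ and $5$.

\begin{theorem}\label{th:family}
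Assume the Bombieri--Lang Conjecture. Let $f$ be a weighted homogeneous family of index $m\geq 2$ over a number field $K$, and let $D\geq 1$. Then there is a constant $B$ with the following property. If $t\in\overline{K}$ has degree at most $D$ over $K$, and its minimal polynomial is not in $K[T^m]$, then $f_t$ has at most $B$ preperiodic points of degree at most $D$ over $K$.
\end{theorem}

The condition on $t$ is met by every $t$ of non-zero trace, and by every $t$ whose degree is not a multiple of $m$. So for $z^d+t$ we obtain the full prediction of Morton and Silverman over fields of any degree not divisible by $d-1$, and in the remaining degrees we miss only those $t$ which are conjugate to all of their multiples by $(d-1)$th roots of unity. Even over a fixed field, the theorem applies to $z^3+t$ over $\QQ(\sqrt{-3})$, a case treated in~\cite{zhang} under a hypothesis on ranks of elliptic curves, and it dispenses with the base extension of~\cite{ingram} for all families of index at least~$2$.

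Our second result is not tied to a one-parameter family. Let $f\in L[z]$ be monic, let $v$ be a finite place of $L$, and let $R$ be the largest $v$-adic absolute value of a root of $f$. We call $v$ a \emph{collision place} for $f$ if $R>1$ and two of the roots, listed with multiplicity, are at distance less than $R$. This is a condition of codimension two: a coefficient of $f$ has a pole at $v$, and in addition the rescaled polynomial has discriminant zero modulo $v$.

\begin{theorem}\label{th:monic}
Assume the Bombieri--Lang Conjecture. Let $K$ be a number field, and let $d\geq 3$, $D\geq 1$, and $s\geq 0$. Then there is a constant $B$ with the following property. Let $[L:K]\leq D$, and let $f\in L[z]$ be monic of degree $d$, with at most $s$ collision places. Suppose that either
\begin{enumerate}
\item\label{it:degree} $[L:K]$ is not divisible by $d-1$, or
\item\label{it:trace} $f$ has no term in $z^{d-1}$, and $\operatorname{Tr}_{L/K}f(0)\neq 0$.
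\end{enumerate}
Then $f$ has at most $B$ periodic points in $L$.
\end{theorem}

For example, fix a finite set $S$ of places of $K$. If $g$ is monic of degree $d\geq 3$ with $S$-integral coefficients, and $c\in K$ is arbitrary, then every collision place of $g(z)+c$ lies in $S$ or divides $d$. Hence a single bound on $K$-rational periodic points serves for all $g$ and $c$.

Both theorems come from one statement about arbitrary polynomials. Let $L/K$ be a finite extension, let $f\in L[z]$, and let $x\in L$ be periodic. Valuations are normalized by $v(L^\times)=\ZZ$. We say that a finite place $v$ of $L$ is \emph{$m$-exceptional} if $f$ does not have potentially good reduction at $v$, and the integers $v(y-y')$, for distinct $y$ and $y'$ in the cycle of $x$, are not all congruent modulo $m$. For $K$-embeddings $\sigma,\tau:L\to\overline{K}$, write $\sigma\approx\tau$ if there is an invertible affine map $A$ with
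\[A\circ f^\sigma=f^\tau\circ A\qquad\text{and}\qquad A(\sigma x)=\tau x.\]
The absolute Galois group of $K$ preserves this equivalence relation and is transitive on embeddings, so all classes have the same size. This size, which divides $[L:K]$, will be denoted by $\nu$. It is the degree of $L$ over the field of moduli of the pair $(f,x)$, and it equals $1$ when $L$ is no larger than it needs to be.

\begin{theorem}\label{th:period}
Assume the Bombieri--Lang Conjecture. Let $K$ be a number field, and let $d,m\geq 2$, $D\geq 1$, and $s\geq 0$. Then there is a constant $B$ with the following property. Let $[L:K]\leq D$, let $f\in L[z]$ have degree $d$, and let $x\in L$ be periodic. If there are at most $s$ places of $L$ which are $m$-exceptional, and if $m\nmid\nu$, then the period of $x$ is at most $B$.
\end{theorem}

The starting point is an observation of Zhang~\cite{zhang} for $z^d+t$: at a bad place not dividing $d$, the valuations of differences of preperiodic points all agree modulo $d-1$. Together with the theory of dynamical units~\cite{ms2}, this shows that certain ratios of differences generate ideals which are $m$th powers, away from a few places. Over a fixed field such ratios lie in finitely many classes modulo $m$th powers, and Zhang concludes by counting points on twisted Fermat curves. When the field varies, the number of classes is governed by its class group, and is unbounded. For this reason the uniform bounds for points on curves which follow from the Bombieri--Lang Conjecture~\cite{chm,pacelli} do not suffice.

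We avoid the class group by taking norms down to $K$. The periodic points then lift to an abelian cover of $\mathbb{A}^{[L:K]}$, but they may well be concentrated on a subvariety over which this cover is unramified. The main step is to show that such a collapse of ramification produces a curve invariant under some $f^\sigma\times f^\tau$, and that this curve has to be the graph of a conjugacy. As a result the relevant order of vanishing is exactly $\nu$, and when $m\nmid \nu$ we find a variety of general type with too many rational points. The passage from there to uniformity uses the fibered power theorem of Abramovich~\cite{abramovich}, in the manner of Caporaso--Harris--Mazur~\cite{chm} and Abramovich--Voloch~\cite{av}.

We should be clear about what is not achieved. All three theorems are conditional. Theorem~\ref{th:family} does not cover families of index $1$, among them $z^2+t$, and we prove nothing about Silverman's conjectural lower bound on canonical heights, which is also studied in~\cite{ingram}. As for the hypothesis $m\nmid\nu$, removing it from Theorem~\ref{th:period} would bound the periods for all polynomials of degree $d$, as we explain after the proof.

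Section~\ref{sec:local} contains the computations of valuations. Section~\ref{sec:geometry} gives two geometric lemmas, one on rational points and one on invariant curves, and these are used in Section~\ref{sec:period} to prove Theorem~\ref{th:period}. In Section~\ref{sec:proofs} we deduce Theorems~\ref{th:family} and~\ref{th:monic}, adapting an argument of Doyle and Poonen~\cite{dp} to pass from periodic to preperiodic points.


\section{Local considerations}\label{sec:local}

In this section $L$ is a number field and $v$ is a finite place, extended in some way to $\overline{L}$. A polynomial has \emph{potentially good reduction} at $v$ if it is affinely conjugate over $\overline{L}$ to a monic polynomial with $v$-integral coefficients. This holds, in particular, if its coefficients are integral and the leading one is a unit. The first lemma is standard (see~\cite{ms2}).

\begin{lemma}\label{lem:good}
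Suppose that $f\in L[z]$ has potentially good reduction at $v$, and that $x$ has exact period $N\geq 2$. If $\gcd(j-i,N)=1$, then
\[v\left(f^j(x)-f^i(x)\right)=v\left(f(x)-x\right).\]
\end{lemma}

\begin{proof}
The claim is unaffected by conjugation, so we may take $f$ to be monic and integral. Periodic points are then integral, and so $v(f(y)-f(y'))\geq v(y-y')$ for any two of them. Going once around the cycle shows that $w(k)=v(f^{i+k}(x)-f^i(x))$ does not depend on $i$. The ultrametric inequality gives $w(kl)\geq w(k)$ for all $l\geq 1$. If $kl\equiv 1\pmod N$, then $w(1)=w(kl)\geq w(k)\geq w(1)$.
\end{proof}

For $z^d+t$, the next lemma appears in~\cite[Section~2]{zhang}.

\begin{lemma}\label{lem:bad}
Let $f(z)=a\prod_\gamma(z-\gamma)^{\alpha_\gamma}\in L[z]$ have degree $d\geq 2$, with $|a|_v=1$. Let $R>1$, and suppose that every root has $|\gamma|_v\leq R$, and that any two distinct roots are at distance exactly $R$. Suppose also that either
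\begin{enumerate}
\item\label{it:simple} all roots are simple, or
\item\label{it:multiple} $|\gamma|_v=R$ and $|\alpha_\gamma|_v=1$ for every root $\gamma$.
\end{enumerate}
Let $-\rho$ be the valuation corresponding to the absolute value $R$. If $x,y\in L$ are distinct preperiodic points, then $\rho\in\ZZ$, and $v(x-y)+\rho$ is a (possibly empty) sum of integers of the form $(d-1)\rho/\alpha_\gamma$. In particular,
\[v(x-y)\equiv-\rho\pmod m\]
for any $m$ which divides all of the numbers $(d-1)/\gcd(d-1,\alpha_\gamma)$.
\end{lemma}

\begin{proof}
If $|z|_v>R$, then $|f(z)|_v=|z|_v^d$, and the orbit of $z$ is unbounded. If $|z|_v\leq R$ and $z$ is at distance $R$ from every root, then $|f(z)|_v=R^d>R$. So every preperiodic point lies in one of the disjoint disks $|z-\gamma|_v<R$. If $x$ and $y$ lie in different disks, then $v(x-y)=-\rho$.

Suppose that they lie in the disk about $\gamma$, and put $\alpha=\alpha_\gamma$. We claim that
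\begin{equation}\label{eq:step}
v(x-y)=v(f(x)-f(y))+\frac{(d-1)\rho}{\alpha},
\end{equation}
unless $\alpha>1$ and
\begin{equation}\label{eq:stop}
v(x-y)=-\rho+\frac{(d-1)\rho}{\alpha}.
\end{equation}
If $\alpha=1$, write $f(z)=(z-\gamma)g(z)$. Then $|g(x)|_v=R^{d-1}$ and $|g(x)-g(y)|_v\leq R^{d-2}|x-y|_v$, so the first term dominates in
\[f(x)-f(y)=(x-y)g(x)+(y-\gamma)(g(x)-g(y)).\]
This gives~\eqref{eq:step}. If $\alpha>1$, then we are in case~\eqref{it:multiple}, where all preperiodic points have absolute value $R$. From $R=|f(x)|_v=|x-\gamma|_v^\alpha R^{d-\alpha}$ we see that $|x-\gamma|_v=r$, where $r=R^{1-(d-1)/\alpha}$, and likewise $|y-\gamma|_v=r$. If $|x-y|_v=r$ we have~\eqref{eq:stop}. If $|x-y|_v<r$, consider
\[\frac{f(x)}{f(y)}=\prod_{\gamma'}\left(1+\frac{x-y}{y-\gamma'}\right)^{\alpha_{\gamma'}}.\]
As $\alpha$ is a unit, the factor for $\gamma$ is at distance exactly $|x-y|_v/r$ from $1$, and the other factors are closer to $1$. Hence $|f(x)-f(y)|_v=R|x-y|_v/r$, which is~\eqref{eq:step}.

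Differences of preperiodic points have valuation at least $-\rho$. So after applying~\eqref{eq:step} finitely many times we reach a pair of points which either lie in different disks or satisfy~\eqref{eq:stop}. In the first event $-\rho$ is the valuation of their difference, and in the second it is the valuation of each of them. Thus $\rho\in\ZZ$, and then each term $(d-1)\rho/\alpha$ that we have met is a difference of two integers.

Finally, let $c=\gcd(d-1,\alpha)$. If $(d-1)\rho/\alpha$ is an integer, then $\alpha/c$ divides $\rho$, and so this integer is a multiple of $(d-1)/c$.
\end{proof}

We now combine the information from all places, and take norms.

\begin{lemma}\label{lem:norms}
Given a number field $K$ and integers $m\geq 2$ and $s\geq 0$, there is a constant $h$ for which the following holds. Let $L/K$ be finite, let $f\in L[z]$, and let $x\in L$ have exact period $N\geq 2$, with at most $s$ places being $m$-exceptional. Then the cycle of $x$ has a subset $P$, with at least $N/3^{\omega(N)}$ elements, such that the numbers
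\[\Norm_{L/K}\left(y'-f(y)\right),\qquad y,y'\in P,\]
are non-zero and lie in at most $h$ classes of $K^\times/(K^\times)^m$. Here $\omega(N)$ is the number of prime divisors of $N$.
\end{lemma}

\begin{proof}
Let $I\subseteq\ZZ/N\ZZ$ consist of the classes which reduce to one of $0,2,\ldots,2\lfloor p/2\rfloor-2$ modulo each prime $p\mid N$, and let $P=\{f^i(x):i\in I\}$. The estimate on $\#P$ follows from $\lfloor p/2\rfloor\geq p/3$. For $i,j\in I$ we have $\gcd(j-i-1,N)=1$. So the differences $y'-f(y)$ are non-zero, and by Lemma~\ref{lem:good} they all have the same valuation at any place of potentially good reduction. The quotient of two of them therefore has valuation divisible by $m$ at every finite place which is not $m$-exceptional.

Let $S$ be the set of places of $K$ lying below $m$-exceptional places. The norm of such a quotient represents an element of
\[K(S,m)=\left\{u\in K^\times/(K^\times)^m: m\mid v(u)\text{ for all finite }v\not\in S\right\}.\]
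This group has order at most $h=m^s\,\#K(\emptyset,m)$, which is finite by the finiteness of the class number and Dirichlet's Unit Theorem.
\end{proof}


\section{Rational points and invariant curves}\label{sec:geometry}

The varieties which arise in the proof of Theorem~\ref{th:period} move in families, and it is convenient to handle this with an ultrapower. Fix a non-principal ultrafilter on the positive integers, and let ${}^*K\subseteq\Omega$ be the ultrapowers of $K$ and $\overline{K}$. The field $\Omega$ is algebraically closed. By {\L}o\'s's Theorem, a first-order statement holds in an ultraproduct just when it holds in almost all factors. In particular, $K$ is algebraically closed in ${}^*K$, and a $K$-variety with a ${}^*K$-point has a $K$-point.

We will use the following theorem of Abramovich~\cite{abramovich}. \emph{If $V\to T$ is a smooth projective family of positive-dimensional varieties of general type over an irreducible base, in characteristic zero, then some fibered power $V^n_T$ admits, over an algebraic closure of the ground field, a dominant rational map to a positive-dimensional variety of general type.} The next lemma is a reformulation of the way in which this is applied in~\cite{chm,av}.

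\begin{lemma}\label{lem:ultra}
Assume the Bombieri--Lang Conjecture. If $Z$ is a geometrically integral variety of general type over ${}^*K$, of positive dimension, then $Z({}^*K)$ is not Zariski dense.
\end{lemma}

\begin{proof}
Suppose that it is dense. We may replace $Z$ by a smooth projective model. This is defined over a finitely generated extension of $K$ inside ${}^*K$, which is the function field of a geometrically integral $K$-variety $T$. After shrinking $T$, we obtain a smooth projective family $V\to T$ of geometrically integral varieties of general type, such that $Z$ is a base change of the generic fibre.

For every $n$, the natural map $Z^n\to V^n_T$ is dominant, and $Z^n$ has a dense set of ${}^*K$-points. So every non-empty open subset of $V^n_T$ has a ${}^*K$-point, and hence a $K$-point. Taking $n$ as in Abramovich's theorem, we find a positive-dimensional variety of general type, over a finite extension of $K$, with a dense set of rational points.
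\end{proof}

Curves invariant under a pair of polynomials have been classified by Medvedev and Scanlon~\cite{medvedev-scanlon}. We need only a special case, which has a short proof. Call a polynomial of degree $d$ \emph{special} if it is affinely conjugate to $z^d$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial. We recall that a polynomial $f$ satisfying $f\circ X=X\circ z^{\pm d}$, for some non-constant rational function $X$, is special (see~\cite[Section~3]{milnor}).

\begin{lemma}\label{lem:invariant}
Let $f,g\in\Omega[z]$ have degree $d\geq 2$, with $f$ not special. Let $\Gamma\subseteq\mathbb{A}^2$ be an irreducible curve which is mapped into itself by $f\times g$, and whose two projections are non-constant and of the same degree. Then $\Gamma$ is the graph of an invertible affine map $A$ with $A\circ f=g\circ A$.
\end{lemma}

\begin{proof}
Let $C$ be the smooth projective model of $\Gamma$, and let $X$ and $Y$ be the coordinate functions, both of degree $k$. There is a morphism $\psi:C\to C$ with
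\[X\circ\psi=f\circ X\qquad\text{and}\qquad Y\circ\psi=g\circ Y,\]
and it has degree $d$. Let $\Sigma$ be the set of points at which $X$ or $Y$ has a pole. Since $\psi^{-1}(\Sigma)=\Sigma$, the map $\psi$ is totally ramified at each point of $\Sigma$, and the Riemann--Hurwitz formula gives $1\leq\#\Sigma\leq 2-2\operatorname{genus}(C)$. So $C\cong\PP^1$. If $\#\Sigma=2$, then $\psi$ is conjugate to $z^{\pm d}$ and $f$ is special. We may therefore take $\Sigma=\{\infty\}$, so that $\psi$, $X$, and $Y$ are polynomials.

Scale the three coordinates so that $f$, $g$, and $\psi$ are monic. The leading coefficients of $X$ and $Y$ are then $(d-1)$th roots of unity, and a further scaling makes $X$ and $Y$ monic as well. Suppose that $Y-X$ has degree $j\geq 1$, noting that $j<k$. In the identity
\[(Y-X)\circ\psi=g(Y)-f(X),\]
the left side has degree $jd$. The right side is $Y^d-X^d$ plus terms of degree at most $k(d-1)$, and so has degree $k(d-1)+j$. This forces $j=k$, a contradiction. Hence $Y-X$ is constant, and the lemma follows.
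\end{proof}


\section{Bounding the period}\label{sec:period}

\begin{proof}[Proof of Theorem~\ref{th:period}]
Suppose that the theorem fails, so that there is a sequence of triples $(L_n,f_n,\xi_n)$ which satisfy the hypotheses, with the period of $\xi_n$ tending to infinity. A special polynomial over $L_n$ is conjugate to $z^d$ or $\pm T_d$ over an extension of $L_n$ of degree at most $d-1$. By Northcott's Theorem, these three polynomials have only finitely many periodic points of bounded degree. So, passing to a subsequence, we may assume that no $f_n$ is special. We may also assume that the degree $[L_n:K]$, which we now call $D$, and the integer $\nu$ are independent of $n$.

Let $L$ be the ultraproduct of the $L_n$, an extension of ${}^*K$ of degree $D$, and let $f\in L[z]$ be the polynomial defined by the $f_n$. The $D$ embeddings $\sigma:L\to\Omega$ over ${}^*K$ are the ultraproducts of embeddings of the $L_n$, and no $f^\sigma$ is special. Since $N/3^{\omega(N)}\to\infty$, the sets provided by Lemma~\ref{lem:norms} grow without bound. Choosing elements from their ultraproduct, we obtain an infinite sequence of distinct points $x_1,x_2,\ldots\in L$ for which the following hold, with $y_a=f(x_a)$.
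\begin{enumerate}
\item[(a)] The $y_a$ are distinct, since $f_n$ is injective on a cycle.
\item[(b)] The norms $\Norm_{L/{}^*K}(x_b-y_a)$ are non-zero, and lie in finitely many classes modulo $m$th powers.
\item[(c)] The embeddings are partitioned by a relation $\approx$ into classes of size $\nu$. If $\sigma\approx\tau$, then there is one invertible affine map $A$ with $A(\sigma x_a)=\tau x_a$ and $A(\sigma y_a)=\tau y_a$ for all $a$. If $\sigma\not\approx\tau$, then for no $a$ is there an affine conjugacy from $f^\sigma$ to $f^\tau$ taking $\sigma x_a$ to $\tau x_a$.
\end{enumerate}
These properties pass to infinite subsequences.

A choice of basis identifies $L$ with $\mathbb{A}^D({}^*K)$. Over $\Omega$ this affine space has linear coordinates $X_\sigma$, characterized by $X_\sigma(x)=\sigma x$ for $x\in L$. Among the Zariski closures of infinite subsets of $\{x_1,x_2,\ldots\}$ choose a minimal one, $Y$, and discard the terms outside of $Y$. By minimality, $Y$ is irreducible over $\Omega$, and every infinite set of remaining terms is dense in it. Being the closure of a set of rational points, $Y$ is defined over ${}^*K$. Each $X_\sigma$ is non-constant on $Y$, because $\sigma$ is injective.

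Let $\widetilde{Y}$ be a smooth projective model of $Y$ over $\Omega$ on which every $X_\sigma$ is a morphism to $\PP^1$, and let
\[\widetilde{Y}\overset{\pi_\sigma}{\longrightarrow}C_\sigma\longrightarrow\PP^1\]
be the Stein factorization of $X_\sigma$. Thus $\Omega(C_\sigma)$ is the algebraic closure of $\Omega(X_\sigma)$ in $\Omega(Y)$. The group $\operatorname{Aut}(\Omega/{}^*K)$ acts on $\Omega(Y)$ and permutes the $X_\sigma$ transitively, and so
\begin{equation}\label{eq:samedegree}
[\Omega(C_\sigma):\Omega(X_\sigma)]\text{ does not depend on }\sigma.
\end{equation}
By (a) and generic smoothness, after discarding finitely many terms we may assume that every fibre $X_\sigma=\sigma y_a$ in $\widetilde{Y}$ is smooth. Choose a connected component $E_{\sigma,a}$ of this fibre. It is a smooth prime divisor, and a full fibre of $\pi_\sigma$. For fixed $\sigma$, the $E_{\sigma,a}$ are disjoint.

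Now consider the functions
\[u_a=\prod_\tau(X_\tau-\tau y_a),\]
which are defined over ${}^*K$ and satisfy $u_a(x)=\Norm_{L/{}^*K}(x-y_a)$. We claim that, for every $\sigma$ and all but finitely many $a$,
\begin{equation}\label{eq:order}
\ord_{E_{\sigma,a}}(u_a)=\nu.
\end{equation}
If $\tau\approx\sigma$, then (c) shows that $X_\tau=A\circ X_\sigma$ on a dense subset of $Y$, hence on $Y$, and that $X_\tau-\tau y_a$ is a non-zero constant multiple of $X_\sigma-\sigma y_a$. So each of these $\nu$ factors vanishes to order exactly $1$ along $E_{\sigma,a}$.

Let $\tau\not\approx\sigma$. The function $X_\tau$ has a pole along only finitely many of the $E_{\sigma,a}$, so to prove~\eqref{eq:order} it is enough to rule out the possibility that $X_\tau-\tau y_a$ vanishes along $E_{\sigma,a}$ for infinitely many $a$. Suppose that it does. Then the morphism
\[(X_\sigma,X_\tau):\widetilde{Y}\to\PP^1\times\PP^1\]
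contracts infinitely many divisors to points. The form $dX_\sigma\wedge dX_\tau$ vanishes along all of them, and hence identically. So the closure $\Gamma\subseteq\mathbb{A}^2$ of the image of $Y$ is an irreducible curve, and $\Omega(C_\sigma)=\Omega(C_\tau)$. By~\eqref{eq:samedegree}, the two projections of $\Gamma$ have the same degree. Moreover, for infinitely many $a$ the curve $\Gamma$ contains both the point $(\sigma x_a,\tau x_a)$ and its image $(\sigma y_a,\tau y_a)$ under $f^\sigma\times f^\tau$. It follows that $f^\sigma\times f^\tau$ maps $\Gamma$ into itself. By Lemma~\ref{lem:invariant}, $\Gamma$ is the graph of an affine conjugacy from $f^\sigma$ to $f^\tau$, and this conjugacy takes $\sigma x_a$ to $\tau x_a$. That contradicts (c), and the claim is proved. We discard the finitely many terms for which~\eqref{eq:order} fails, and renumber.

Let $F_\sigma$ be the numerical class of a fibre of $\pi_\sigma$. Since the $X_\sigma$ generate $\Omega(Y)$, the map $\widetilde{Y}\to\prod C_\sigma$ is birational onto its image, and so $\sum F_\sigma$ is big. Choose $r$ large enough that
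\begin{equation}\label{eq:big}
K_{\widetilde{Y}}+\frac{r}{2D}\sum_\sigma F_\sigma
\end{equation}
is big, where $K_{\widetilde{Y}}$ is the canonical class. By (b) and the pigeonhole principle, there are non-zero $c_1,\ldots,c_r\in{}^*K$ such that infinitely many of the $x_b$ lift to ${}^*K$-points of the finite cover of $Y$ given by
\[c_aw_a^m=u_a,\qquad 1\leq a\leq r.\]
Choose one lift of each, and let $Z$ be a positive-dimensional irreducible component, over $\Omega$, of the closure of these lifts. The lifts contained in $Z$ are dense in it, so $Z$ is a geometrically integral variety over ${}^*K$ with a dense set of rational points. Its image in $Y$ contains infinitely many $x_b$, so it dominates $Y$. We will show that $Z$ is of general type, contradicting Lemma~\ref{lem:ultra}.

Let $\widetilde{Z}$ be a smooth projective model of $Z$ over $\Omega$ for which the induced map $p:\widetilde{Z}\to\widetilde{Y}$ is a morphism. It is generically finite, so $K_{\widetilde{Z}}=p^*K_{\widetilde{Y}}+J$, where $J\geq 0$ is the divisor of the Jacobian determinant. Let $a\leq r$, and let $G$ be a prime divisor which occurs in $p^*E_{\sigma,a}$ with multiplicity $\mu\geq 1$. Using a local equation for $E_{\sigma,a}$ as one of the coordinates on $\widetilde{Y}$, we see that $\ord_G(J)\geq\mu-1$, which is at least $\mu/2$ if $\mu\geq 2$. Suppose that $\mu=1$. If $G$ dominated $E_{\sigma,a}$, then~\eqref{eq:order} would give
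\[m\ord_G(w_a)=\ord_G(u_a)=\nu,\]
contrary to our hypothesis. So $p$ contracts $G$, and $\ord_G(J)\geq 1$. In every case $\ord_G(J)\geq\mu/2$. Since $E_{\sigma,1},\ldots,E_{\sigma,r}$ are disjoint, we conclude that
\[J\geq\frac12\sum_{a=1}^rp^*E_{\sigma,a}\]
for each $\sigma$. Averaging over the $D$ embeddings, we find that $K_{\widetilde{Z}}$ is numerically equivalent to the pull-back of the class~\eqref{eq:big} plus an effective $\QQ$-divisor. So $K_{\widetilde{Z}}$ is big, as required.
\end{proof}

\begin{remark}
Let $f\in L[z]$ be any polynomial over a number field $L$, and choose $b\in L$ with valuation $1$ at each place of bad reduction. Over $L(b^{1/m})$, no place is $m$-exceptional for a cycle contained in $L$. So Theorem~\ref{th:period} without the hypothesis $m\nmid\nu$ would be the Morton--Silverman Conjecture for the periodic points of all polynomials. The parameters excluded from Theorem~\ref{th:family} are those which arise by extracting an $m$th root in this way.
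\end{remark}


\section{The proofs of Theorems~\ref{th:family} and~\ref{th:monic}}\label{sec:proofs}

To bound preperiodic points, as opposed to periodic ones, we need one more lemma. For $z^d+t$ it is due to Doyle and Poonen~\cite{dp}, whose method we follow; much more general results on the gonality of preperiodic curves have been obtained by Ji and Xie~\cite{jx}. We use Frey's consequence~\cite{frey} of Faltings' theorem on subvarieties of abelian varieties: if a smooth projective curve over a number field $K$ has a $K$-point, and has infinitely many points of degree at most $D$, then it admits a non-constant map to $\PP^1$ over $K$ of degree at most $2D$. We also use the Ruled Residue Theorem~\cite{ohm}: if a valuation on $K(\phi)$ has residue field transcendental over that of $K$, then this residue field is a rational function field in one variable over a finite extension of that of $K$.

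\begin{lemma}\label{lem:tails}
Let $f$ be a weighted homogeneous family over a number field $K$, and let $D\geq 1$. Among the irreducible components over $\overline{K}$ of all of the curves
\[f_t^{\ell+N}(z)=f_t^\ell(z),\qquad \ell\geq 0,\ N\geq 1,\]
only finitely many contain infinitely many points of degree at most $D$ over $K$.
\end{lemma}

\begin{proof}
We are free to enlarge $K$. Let $g=f_1$, let $\gamma_i$ be its distinct roots, and write $g(z)=(z-\gamma_i)^{\alpha_i}g_i(z)$ with $g_i(\gamma_i)\neq 0$. Let $M$ be a common multiple of the $\alpha_i$. The substitutions $t=q^{-eM}$ and $z=q^{-M}\xi$ transform $f_t$ into
\[\Phi(\xi)=q^{-M(d-1)}g(\xi).\]
Put $D'=eMD$. It suffices to show that $\Phi$ has only finitely many preperiodic points $\xi\in\overline{K(q)}$ for which the curve with function field $K(q,\xi)$ has infinitely many points of degree at most $D'$.

Enlarge $K$ to contain the $\gamma_i$ and all roots of the equations $g_i(\gamma_i)W^{\alpha_i}=\gamma_j$. Choose a prime of $K$ at which the leading coefficient of $g$, the $\alpha_i$, the $\gamma_i$, and the differences of distinct $\gamma_i$ are all units. Let $\Ocal$ be its local ring, with uniformizer $\varpi$ and residue field $\FF$, and set $U=\bigcup_j(\gamma_j+q\Ocal[[q]])$. With $n_i=M(d-1)/\alpha_i$ and $\xi=\gamma_i+q^{n_i}W$, the equation $\Phi(\xi)=\eta$ becomes
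\[W^{\alpha_i}g_i(\gamma_i+q^{n_i}W)=\eta.\]
For $\eta\in U$, Hensel's Lemma gives $\alpha_i$ solutions $W\in\Ocal[[q]]$, distinct modulo $\varpi$. We obtain $d$ inverse branches $\psi_1,\ldots,\psi_d:U\to U$ of $\Phi$, each a $q$-adic contraction. The same construction applies over $\FF$, compatibly with reduction. The reduced branches take distinct values at each point and are all inverse to the reduction of $\Phi$, so they have disjoint images.

Each sequence $(k_1,k_2,\ldots)$ in $\{1,\ldots,d\}$ therefore determines a point $\lim_n\psi_{k_1}\circ\cdots\circ\psi_{k_n}(\eta)$ of $U$, distinct sequences give points which are distinct modulo $\varpi$, and $\Phi$ acts as the shift. This yields $d^{\ell+N}$ solutions of $\Phi^{\ell+N}(\xi)=\Phi^\ell(\xi)$, that is, all of them. So every preperiodic point of $\Phi$ lies in $\Ocal[[q]]$, and is determined by its reduction $\bar\xi\in\FF[[q]]$.

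Let $\xi$ be preperiodic, and let $E=K(q,\xi)\subseteq K((q))$. The corresponding curve is geometrically integral and has a $K$-point. Restrict to $E$ the $\varpi$-adic valuation on the fraction field of $\Ocal[[q]]$. The conjugates of $\xi$ over $K(q)$ are preperiodic, so they are integral and have distinct reductions. Hence the residue field is $\overline{E}=\FF(q,\bar\xi)\subseteq\FF((q))$, and the place $q=0$ of $\FF(q)$ splits completely in it.

If the curve has infinitely many points of degree at most $D'$, then $[E:K(\phi)]\leq 2D'$ for some $\phi\in E$. The residue field of $K(\phi)$ has index at most $2D'$ in $\overline{E}$, and by the Ruled Residue Theorem it is a rational function field, with constant field $\FF$ since it lies in $\FF((q))$. Counting places of degree one, we get
\[[\FF(q,\bar\xi):\FF(q)]\leq 2D'(\#\FF+1).\]
By Northcott's Theorem over $\FF(q)$, the reduction of $\Phi$ has only finitely many preperiodic points of bounded degree. This leaves finitely many $\bar\xi$, and so finitely many $\xi$.
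\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:family}]
For any single $t$, Northcott's Theorem gives a bound, so we may ignore finitely many parameters, including $t=0$. For $t\neq 0$, the hypothesis says that $\zeta t$ fails to be conjugate to $t$ over $K$ for some $m$th root of unity $\zeta$. This remains true if $K$ is enlarged, and so we may assume that $K$ contains the $\beta_i$ of~\eqref{eq:family} and the roots of unity of order dividing $d(d-1)$.

Let $x$ be a periodic point of $f_t$ of degree at most $D$, and put $L=K(t,x)$, so that $[L:K]\leq D^2$. We check the hypotheses of Theorem~\ref{th:period}. Let $S$ be the finite set of finite places of $K$ at which $d!$, $a$, some $\beta_i$, or some difference of distinct $\beta_i$ is not a unit, and let $v$ be a finite place of $L$ not above $S$. If $|t|_v\leq 1$, then $f_t$ has potentially good reduction. If $|t|_v>1$, then the roots of $f_t$ have absolute value $R=|t|_v^{1/e}$, and distinct roots are at distance $R$, so Lemma~\ref{lem:bad}\eqref{it:multiple} applies. In neither case is $v$ an $m$-exceptional place, and so there are at most $D^2\#S$ such places.

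Next, let $\tau$ be an embedding of $L$ with $\tau\approx\mathrm{id}$. The polynomials $f_t$ and $f_{\tau t}$ have the same leading coefficient and no term in $z^{d-1}$, so the conjugacy has the form $A(z)=\lambda z$ with $\lambda^{d-1}=1$. Comparing constant terms, we find that $\theta=\tau t/t$ satisfies $\theta^{d/e}=\lambda$. So $\theta$ is a root of unity in $K$, and
\[\tau t=\theta t,\qquad\tau x=\theta^{d/e}x.\]
These embeddings are therefore automorphisms of $L$. They form a group of order $\nu$, on which $\tau\mapsto\theta$ is an injective homomorphism to $K^\times$. If $m$ divided $\nu$, the image would contain all $m$th roots of unity, contrary to the hypothesis on $t$. So $m\nmid\nu$.

By Theorem~\ref{th:period}, there is an $N\geq 1$, independent of $t$, such that every periodic point of $f_t$ of degree at most $D$ is fixed by $f_t^N$. Applying this with $D^2$ in place of $D$, we may assume the same for periodic points of degree at most $D^2$. Let $\Gamma_\ell$ be the curve $f_t^{\ell+N}(z)=f_t^\ell(z)$, so that $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$. By Lemma~\ref{lem:tails}, we can fix $\ell\geq 1$ such that $\Gamma_\ell\setminus\Gamma_{\ell-1}$ has only finitely many points of degree at most $D^2$, and we ignore the parameters of these points.

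Now let $t$ be any remaining parameter, and let $z$ be preperiodic for $f_t$, of degree at most $D$. The orbit of $z$ lies in $K(t,z)$, so it ends in a cycle of length dividing $N$. If it took $\ell$ or more steps to reach this cycle, then some iterate $z'$ of $z$ would take exactly $\ell$ steps, and $(t,z')$ would lie on $\Gamma_\ell\setminus\Gamma_{\ell-1}$. So $(t,z)\in\Gamma_{\ell-1}$, and there are at most $d^{\ell-1+N}$ possibilities for $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:monic}]
It is enough to bound the period of a periodic point $x\in L$. Let $L'\subseteq L$ be generated over $K$ by $x$ and the coefficients of $f$. Over $L'$ there are still at most $s$ collision places. At any other finite place, either $f$ has integral coefficients or Lemma~\ref{lem:bad}\eqref{it:simple} applies. So with $m=d-1$ there are at most $s$ places of $L'$ which are $m$-exceptional, and by Theorem~\ref{th:period} it remains to show that $m\nmid\nu$. In case~\eqref{it:degree} this holds because $\nu$ divides $[L':K]$, which divides $[L:K]$.

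In case~\eqref{it:trace}, an embedding $\tau\approx\mathrm{id}$ of $L'$ satisfies $f^\tau(z)=\lambda f(z/\lambda)$ and $\tau x=\lambda x$ for some $\lambda$ with $\lambda^{m}=1$, and $\lambda$ determines $\tau$. So $\nu\leq m$. If $\nu=m$, then $\lambda f(0)$ is conjugate to $f(0)$ for every such $\lambda$. These $m$ numbers would then have the same trace from a Galois closure of $L(\mu_m)/K$, and since their sum is zero, that trace would vanish. This contradicts $\operatorname{Tr}_{L/K}f(0)\neq 0$. Hence $1\leq\nu<m$.
\end{proof}

\begin{remark}
Although the family $z^2+c$ has index $1$, Theorem~\ref{th:period} still says something about it. If $x$ is periodic and $L=\QQ(c,x)$, then $\nu=1$. At a pole $v\nmid 2$ of $c$, Lemma~\ref{lem:bad} shows that the valuations of differences of periodic points are multiples of $v(c)/2$. Taking $m=2$, we see that under the Bombieri--Lang Conjecture the period of $x$ is bounded in terms of $[L:\QQ]$ and the number of places of $\QQ(c)$ at which $c$ has a pole of order not divisible by $4$.
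\end{remark}


\end{document}
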